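\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\caS}{{\mathcal S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of power-law decay]{A short proof of power-law decay of correlations in 2D quantum systems with U(1) symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the general McBryan-Spencer-Koma-Tasaki theorem of Benassi, Fr\"ohlich, and Ueltschi, with the same low-temperature exponent. The correlator enters the partition function as a complex source, and its decay is read off from Cauchy's estimate. No product formula, Schatten norm, or commutator series is needed. The XXZ and Hubbard models serve as illustrations.
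\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Mermin and Wagner \cite{MW} showed that the two-dimensional Heisenberg model does not magnetize at any positive temperature. Fisher and Jasnow \cite{FJ} obtained a logarithmic bound on its correlations, and Fr\"ohlich and Pfister \cite{FP} excluded the breaking of continuous symmetries in general two-dimensional systems. Power-law bounds go back to McBryan and Spencer \cite{MS}, who rotated classical spins by imaginary angles. Their idea was carried over to quantum spins by Ito \cite{Ito} and to the Hubbard model by Koma and Tasaki \cite{KT}. Fr\"ohlich and Ueltschi \cite{FU} shortened the argument of \cite{KT}. Benassi, Fr\"ohlich, and Ueltschi \cite{BFU} then proved a theorem for arbitrary U(1)-invariant many-body interactions on two-dimensional graphs. The purpose of this note is to give a simpler proof of their theorem.

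In \cite{KT,FU,BFU}, the complex rotation turns the correlation into a trace $\Tr (O\e{M})$, where $M$ is not a normal matrix. Because of the factor $O$, these proofs have to control the singular values of $\e{M}$. This is done in \cite{KT} with the Schwarz and Golden-Thompson inequalities, an inequality for powers of non-normal matrices, and a limiting argument. The proofs in \cite{FU,BFU}, the simplest that we know of, combine the Trotter formula with the H\"older inequality for Schatten norms.

We move $O$ into the exponent and consider the entire function
\[
Z(h) = \Tr \e{-\beta H + hO}.
\]
Its values involve only eigenvalues, so it can be bounded by putting a matrix in triangular form. The symmetry shows that $Z$ remains of moderate size on a very large circle. By Cauchy's estimate, $Z'(0) = \Tr(O\e{-\beta H})$ is then small. Two further steps of \cite{BFU} are also removed. The multi-commutator expansion gives way to one exact double commutator, and the dominated convergence argument to an explicit exponent that is positive at all temperatures.

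Several ingredients are borrowed. The second-order smallness of the change in the hermitian part of the hamiltonian is the mechanism of \cite{MS,KT}. The setting, the rotation angles, and the summation over spheres are taken from \cite{BFU}. The triangular form enters through the classical inequality $|\Tr\e{M}| \leq \Tr\e{(M+M^*)/2}$, which rests on ideas of Peierls \cite{Pei} and Fan \cite{Fan} (see also \cite{Bha}); its short proof is included. Analyticity in a complex parameter is a familiar source of decay estimates \cite{PL,HMS,RT}. Those works require a zero-free region for the partition function, whereas an upper bound suffices here. We are not aware of an earlier proof of the Koma-Tasaki bound along these lines.

We first describe two examples, the XXZ model (Section \ref{sec spins}) and the Hubbard model (Section \ref{sec Hubbard}). The general theorem and its complete proof occupy Section \ref{sec general}. The examples are deduced in Section \ref{sec appl}. As in \cite{BFU}, all operators are bounded, and bosons are not covered.

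\section{Quantum spins}
\label{sec spins}

Throughout, $\Lambda$ is a finite connected graph with at least two vertices, and $d$ is its graph distance. Two-dimensionality is expressed by a constant $\gamma \geq 1$ such that
\begin{equation}
\label{gamma}
\bigl| \{ z \in \Lambda : d(x,z) = r \} \bigr| \leq \gamma r \qquad \text{for all } x \in \Lambda,\ r \geq 1.
\end{equation}
For a hamiltonian $H$ on a finite-dimensional Hilbert space and $\beta>0$, we write $\langle O \rangle = \Tr(O\e{-\beta H}) / \Tr\e{-\beta H}$. The operator norm is denoted by $\|\cdot\|$.

Let $\caS^1_z, \caS^2_z, \caS^3_z$ be spin-$s$ operators at the site $z$, with $s \geq \frac12$. Given real couplings $J_{zw}, J'_{zw}$ indexed by pairs of distinct sites, the XXZ hamiltonian is
\begin{equation}
\label{XXZ}
H = -\sum_{\{z,w\}} \Bigl( J_{zw} \bigl( \caS^1_z \caS^1_w + \caS^2_z \caS^2_w \bigr) + J'_{zw} \caS^3_z \caS^3_w \Bigr).
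\end{equation}

\begin{theorem}
\label{thm XXZ}
Let $J>0$ satisfy $\sum_{w \neq z} |J_{zw}| (d(z,w)+1)^2 \leq J$ for all $z$. Then, for $x \neq y$,
\[
|\langle \caS^1_x \caS^1_y \rangle| \leq 2\e{2} s^2 \, (d(x,y)+1)^{-\xi(\beta)}, \qquad \xi(\beta) = \min\Bigl\{ \frac1{2s}, \frac1{16 \gamma s^4 J \beta} \Bigr\}.
\]
\end{theorem}

\section{Lattice electrons}
\label{sec Hubbard}

Let $c^\dagger_{\sigma,z}, c_{\sigma,z}$ be fermionic creation and annihilation operators, with $\sigma \in \{\uparrow,\downarrow\}$, and let $n_{\sigma,z} = c^\dagger_{\sigma,z} c_{\sigma,z}$. The Hubbard hamiltonian is
\begin{equation}
\label{Hubbard}
H = -\sum_{\{z,w\}} \sum_\sigma t_{zw} \bigl( c^\dagger_{\sigma,z} c_{\sigma,w} + c^\dagger_{\sigma,w} c_{\sigma,z} \bigr) + V,
\end{equation}
where the $t_{zw}$ are real and $V$ is any real function of the operators $n_{\sigma,z}$.

\begin{theorem}
\label{thm Hubbard}
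Let $\tau>0$ satisfy $\sum_{w \neq z} |t_{zw}| (d(z,w)+1)^2 \leq \tau$ for all $z$. Then, for $x \neq y$,
\[
\left.
\begin{array}{r}
|\langle c^\dagger_{\sigma,x} c_{\sigma,y} \rangle| \\[2pt]
|\langle c^\dagger_{\uparrow,x} c^\dagger_{\downarrow,x} c_{\uparrow,y} c_{\downarrow,y} \rangle| \\[2pt]
|\langle c^\dagger_{\uparrow,x} c_{\downarrow,x} c^\dagger_{\downarrow,y} c_{\uparrow,y} \rangle|
\end{array}
\right\} \leq \e{2} (d(x,y)+1)^{-\xi(\beta)}, \qquad \xi(\beta) = \min\Bigl\{ \frac12, \frac1{16\gamma\tau\beta} \Bigr\}.
\]
\end{theorem}

Bounds of this kind were proved in \cite{KT} for hopping of finite range, and in \cite{MR,BFU} for hopping that decays like $d^{-\alpha}$ with $\alpha>4$. The condition above also allows decay like $d^{-4} (\log d)^{-2}$.

\section{General systems with U(1) symmetry}
\label{sec general}

Let $(S_z)_{z\in\Lambda}$ be mutually commuting hermitian operators on a finite-dimensional Hilbert space, with $\|S_z\| \leq 1$. The hamiltonian is $H = \sum_A \Phi_A$, where $A$ runs over the nonempty subsets of $\Lambda$. Each $\Phi_A$ is hermitian, local, and invariant, in the sense that
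\begin{equation}
\label{symm}
[S_z, \Phi_A] = 0 \quad \text{for } z \notin A, \qquad \Bigl[ \sum_{z\in A} S_z, \Phi_A \Bigr] = 0.
\end{equation}
The correlator $O_{xy}$ is an operator such that, for some real $c \neq 0$,
\begin{equation}
\label{charge}
[S_x, O_{xy}] = c\, O_{xy}, \qquad [S_z, O_{xy}] = 0 \quad \text{for } z \neq x,y.
\end{equation}
The local algebras of \cite{BFU} will not be needed; their axioms imply the first relation in \eqref{symm}. For $K \geq 0$, the interaction is measured by
\begin{equation}
\label{norm}
\|\Phi\|_K = \max_{w\in\Lambda} \sum_{A \ni w} \|\Phi_A\| \, (|A|-1)^2 \, (\diam A + 1)^{2K(|A|-1)+2}.
\end{equation}

\begin{theorem}
\label{thm general}
Assume \eqref{gamma}, \eqref{symm}, and \eqref{charge}. Let $K>0$ and $0 < N_0 \leq N_K$ be such that $\|\Phi\|_0 \leq N_0$ and $\|\Phi\|_K \leq N_K$. Then, for all $\beta>0$,
\[
|\langle O_{xy} \rangle| \leq \e{1+|c|K/2} \, \|O_{xy}\| \, (d(x,y)+1)^{-\xi(\beta)},
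\]
where
\[
\xi(\beta) = \frac{c^2}{8\gamma N_0 \beta + 2|c| N_K / (K N_0)} > 0.
\]
In particular,
\[
\lim_{\beta\to\infty} \beta\, \xi(\beta) = \frac{c^2}{8\gamma N_0}.
\]
\end{theorem}

This is \cite[Theorem 6.1]{BFU} with explicit constants. For a single graph one may take $N_0 = \|\Phi\|_0$ and $N_K = \|\Phi\|_K$. For a family of graphs one takes their suprema, and the bound is uniform in $\Lambda$, $x$, and $y$.

The first assertion in \cite{BFU} does not spell out that $c \neq 0$, nor that uniformity in $\Lambda$ requires a bound on the interaction. Both conditions are used in the proof given there, and neither can simply be dropped. For $c=0$, the identity is a counterexample. For the other condition, put spins $\frac12$ on a path with endpoints $x,y$, and let $\caS^\pm = \caS^1 \pm \ii\caS^2$. The hamiltonian $-\caS^+_x\caS^-_y - \caS^-_x\caS^+_y$ gives $\langle \caS^+_x\caS^-_y \rangle = \frac12 \tanh\frac\beta2$, whatever the length of the path.

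We turn to the proof. For a hermitian operator $T$, define
\begin{equation}
\label{Delta}
\Delta_T(X) = X - \tfrac12 \bigl( \e{-T} X \e{T} + \e{T} X \e{-T} \bigr) = \tfrac12 \bigl[ \e{T} - 1, [\e{-T} - 1, X] \bigr].
\end{equation}
The first expression shows that the hermitian part of $\e{-T} H \e{T}$ is $H - \Delta_T(H)$. The second shows that
\begin{equation}
\label{Delta bound}
\|\Delta_T(X)\| \leq 2 \bigl( \e{\|T\|} - 1 \bigr)^2 \|X\|.
\end{equation}

\begin{lemma}
\label{lem Cauchy}
Let $H$ and $T$ be hermitian matrices, and suppose that $[T,O] = aO$ with $a$ real. Then
\[
|\langle O \rangle| \leq \|O\| \, \e{1 - a + \beta \|\Delta_T(H)\|}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|O\|=1$. The function $Z(h) = \Tr\e{-\beta H + hO}$ is entire, and $Z'(0) = \langle O \rangle Z(0)$ by cyclicity of the trace. Let $|h| = \e{a}$. Since $\e{-T} O \e{T} = \e{-a} O$, the matrix $-\beta H + hO$ is similar to
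\[
M = -\beta\, \e{-T} H \e{T} + h \e{-a} O,
\]
whose last term has norm 1. Take an orthonormal basis $(\psi_j)$ in which $M$ is triangular, and put $m = 1 + \beta\|\Delta_T(H)\|$. Then
\[
|Z(h)| = \Bigl| \sum_j \e{(\psi_j, M\psi_j)} \Bigr| \leq \e{m} \sum_j \e{-\beta (\psi_j, H\psi_j)} \leq \e{m} \sum_j (\psi_j, \e{-\beta H} \psi_j) = \e{m} Z(0).
\]
The first inequality is obtained by taking real parts in the exponents, and the second is Jensen's inequality. Cauchy's estimate on the circle $|h| = \e{a}$ gives $|Z'(0)| \leq \e{m-a} Z(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm general}]
The case $x=y$ is trivial, and we may assume $c>0$ by changing the signs of all $S_z$. Write $\ell = d(x,y)$ and $r_z = d(x,z)$. For $\kappa>0$, let
\[
T = \sum_{z\in\Lambda} \theta_z S_z, \qquad \theta_z = \kappa \max\Bigl\{ 0, \log\frac{\ell+1}{r_z+1} \Bigr\}.
\]
Since $\theta_y = 0$, Eq.\ \eqref{charge} gives $[T,O_{xy}] = a O_{xy}$ with $a = c\kappa\log(\ell+1)$.

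We now bound $\Delta_T(H) = \sum_A \Delta_T(\Phi_A)$. For each $A$, choose a site $w \in A$ closest to $x$, and let $T_A = \sum_{z\in A} (\theta_z - \theta_w) S_z$. The difference $T - T_A$ commutes with $T_A$ and, by \eqref{symm}, with $\Phi_A$. Hence $\Delta_T(\Phi_A) = \Delta_{T_A}(\Phi_A)$, and this vanishes if $r_w \geq \ell$. Put
\[
\lambda = \kappa(|A|-1), \qquad u = \frac{\diam A}{r_w+1}.
\]
For $z \in A$ we have $r_w \leq r_z \leq r_w + \diam A$, so $|\theta_z - \theta_w| \leq \kappa\log(1+u)$. Thus $\|T_A\| \leq \lambda\log(1+u)$, and the mean value theorem gives
\begin{equation}
\label{mvt}
\e{\|T_A\|} - 1 \leq (1+u)^\lambda - 1 \leq \lambda u \, (1+u)^\lambda.
\end{equation}
By \eqref{Delta bound}, $\|\Delta_T(\Phi_A)\|$ is therefore at most $2\kappa^2 (r_w+1)^{-2}$ times the term of $A$ in the sum \eqref{norm} with $K=\kappa$. At most $\gamma(r+1)$ sites lie at distance $r \geq 0$ from $x$, so
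\[
\|\Delta_T(H)\| \leq 2\kappa^2 \|\Phi\|_\kappa \sum_{w :\, r_w < \ell} \frac1{(r_w+1)^2} \leq 2\gamma\kappa^2 \|\Phi\|_\kappa \bigl( 1 + \log(\ell+1) \bigr).
\]
Lemma \ref{lem Cauchy} yields
\begin{equation}
\label{main bound}
|\langle O_{xy} \rangle| \leq \e{1+b} \, \|O_{xy}\| \, (\ell+1)^{-c\kappa + b}, \qquad b = 2\gamma\beta\kappa^2 \|\Phi\|_\kappa.
\end{equation}

Finally, take $\kappa = 2\xi(\beta)/c$ and put $q = \kappa N_K/(K N_0)$. The definition of $\xi(\beta)$ then reads $4\gamma\beta\kappa N_0 = c(1-q)$, so $q<1$ and $\kappa<K$. The inequality $p^{\kappa/K} \leq 1 + \frac\kappa K p$, applied to $p = (\diam A+1)^{2K(|A|-1)}$, gives $\|\Phi\|_\kappa \leq N_0(1+q)$. Consequently
\[
b \leq \tfrac12 c\kappa (1-q^2) \leq \tfrac12 c\kappa = \xi(\beta) \leq \tfrac12 cK,
\]
and the theorem follows from \eqref{main bound}.
\end{proof}

\section{Applications to the two models}
\label{sec appl}

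The applications in \cite[Section 7]{BFU} all start from the exponent $c\kappa - 2\gamma\beta\kappa^2\|\Phi\|_\kappa$ of Eq.\ \eqref{main bound}, so they need not be repeated. For our two examples we use the following variant, in which no $K$-norm with $K>0$ appears.

\begin{proposition}
\label{prop few}
Assume \eqref{gamma}, \eqref{symm}, and \eqref{charge}. Let $n \geq 1$ and $N_0>0$ be such that $\Phi_A = 0$ whenever $|A| > n+1$, and $\|\Phi\|_0 \leq N_0$. Then
\[
|\langle O_{xy} \rangle| \leq \e{1+\xi} \, \|O_{xy}\| \, (d(x,y)+1)^{-\xi}, \qquad \xi = \min\Bigl\{ \frac{|c|}{2n}, \frac{c^2}{8\gamma N_0\beta} \Bigr\}.
\]
\end{proposition}

\begin{proof}
Take $c>0$ and $\kappa = 2\xi/c \leq 1/n$ in the proof above. Then $\lambda \leq 1$ for every nonzero $\Phi_A$, so the factor $(1+u)^\lambda$ can be omitted from the right side of \eqref{mvt}. Hence \eqref{main bound} holds with $b = 2\gamma\beta\kappa^2 N_0 \leq \frac12 c\kappa = \xi$.
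\end{proof}

A hermitian operator that commutes with every $S_z$ satisfies \eqref{symm} for any one-site set $A$. It may therefore be counted as a one-site term, which has weight zero in \eqref{norm}. We treat the $J'$ terms of \eqref{XXZ} and the potential $V$ of \eqref{Hubbard} in this way. In both models the remaining terms are pair interactions, and $n=1$.

\begin{proof}[Proof of Theorem \ref{thm XXZ}]
Let $S_z = \caS^3_z/s$ and $O_{xy} = \caS^+_x \caS^1_y$. Then $c = 1/s$ and $\|O_{xy}\| \leq 2s^2$, and we may take $N_0 = 2s^2 J$. The exponent in Proposition \ref{prop few} is the stated one, and it is at most 1. It remains to note that $\langle \caS^1_x \caS^1_y \rangle$ is the real part of $\langle O_{xy} \rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Hubbard}]
For the first two correlators, let $S_z = n_{\uparrow,z} + n_{\downarrow,z} - 1$, which gives $c=1$ and $c=2$ respectively. For the third, let $S_z = n_{\uparrow,z} - n_{\downarrow,z}$, which gives $c=2$. Each correlator has norm 1. The hopping term of the pair $\{z,w\}$ has norm at most $2|t_{zw}|$, so we may take $N_0 = 2\tau$. In all three cases, the exponent in Proposition \ref{prop few} lies between the stated $\xi(\beta)$ and 1.
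\end{proof}

\end{document}
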